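# Coefficient systems of arbitrary level for $p$-torsion representations of $\mathrm{SL}_2(\mathbb Q_p)$ and $\mathrm{GL}_2(\mathbb Q_p)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grosse-Klönne identified the smooth $p$-torsion representations of $\mathrm{SL}_2(\mathbb Q_p)$ and $\mathrm{GL}_2(\mathbb Q_p)$ of level one with an explicit category of coefficient systems on the Bruhat–Tits tree. He asked whether this extends to higher levels. We answer the question for odd $p$. If level is measured by congruence subgroups, the extension fails at every level $\geq2$. If level is measured by powers of the augmentation ideal of the pro-$p$ Iwahori subgroup, it holds at every level for $\mathrm{PGL}_2(\mathbb Q_p)$. For $\mathrm{SL}_2$ and $\mathrm{GL}_2$ it holds under one explicit local condition, which cannot be omitted. For $p\geq5$, every finitely generated representation of $\mathrm{SL}_2(\mathbb Q_p)$ satisfies this condition at all large levels.

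## 1. Introduction

### Notation

Throughout, $p$ is an odd prime and $\Lambda$ is a commutative $\mathbb Z_p$-algebra. All representations and equivariant coefficient systems are smooth, on $p$-power torsion $\Lambda$-modules. Put $G=\mathrm{SL}_2(\mathbb Q_p)$ and
$$u(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\quad \bar u(t)=\begin{pmatrix}1&0\\t&1\end{pmatrix},\quad h(t)=\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix},\quad s=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
Let $\theta$ be conjugation by $\left(\begin{smallmatrix}0&1\\p&0\end{smallmatrix}\right)$. The groups $K=\mathrm{SL}_2(\mathbb Z_p)$ and $K'=\theta(K)$ stabilize the endpoints $x,x'$ of an edge $\sigma$ of the tree. Let $J=K\cap K'$, and let $I$ be its pro-$p$ Sylow subgroup.

Let $\Delta=\{h([a]):a\in\mathbb F_p^\times\}$, where $[a]$ is the Teichmüller lift. For a $\Delta$-module $M$ and $r\in\mathbb Z/(p-1)$, let $M(r)$ be the part on which $h([a])$ acts by $[a]^r$. Its elements are said to have *character* $r$.

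If $E$ is a $J$-subrepresentation of a $G$-representation $V$, we define a coefficient system $\langle E\rangle$. Its value at the edge $g\sigma$ is $gE$. Its value at a vertex is the sum in $V$ of the values at the adjacent edges. We write $C_i(\mathcal F)$ for the oriented chains of a coefficient system and $\mathrm H_i(\mathcal F)$ for its homology.

### Previous results

Let $U^{(e)}=K(e)K'(e)$ be the product of the $e$-th principal congruence subgroups of $K$ and $K'$. Thus $U^{(1)}=I$. Over $\mathbb C$, Schneider and Stuhler [SS] use congruence subgroups to resolve representations of every level. The following is known for $p$-torsion coefficients.

* **Level one.** Let $\Lambda$ be Artinian local. Grosse-Klönne [GK1, Theorem 1.1] proved that $V\mapsto\langle V^I\rangle$ and $\mathrm H_0$ are quasi-inverse equivalences between the representations generated by $V^I$ and an explicit category of coefficient systems. Related equivalences with Hecke modules are due to Ollivier [O1], Kozioł [Ko] and Kohlhaase [Kh]. They also concern level one.
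* **Higher level.** The question is raised in [GK1] and again in [GK2]. In [GK2] an equivalence is obtained at every level $e$, but only after replacing $\mathrm{PGL}_2$ by a much larger group of automorphisms of the tree.
* **Individual representations.** Ollivier [O2] resolves principal series, and Hu [Hu] attaches canonical diagrams to irreducible representations. Finite length representations of $\mathrm{GL}_2(\mathbb Q_p)$ with central character have standard presentations in the sense of Colmez [Co], which involve choices.

### New results

Let $\mathfrak m$ be the augmentation ideal of $\mathbb Z_p[I]$. For a representation $E$ of $J$ put
$$E_n=\{v\in E:\mathfrak m^nv=0\},\qquad \mathrm{gr}_jE=E_{j+1}/E_j,$$
with $E_n=0$ for $n\le0$. Then $E_1=E^I$ and $E=\bigcup_nE_n$. If $p^kE=0$, then $E^{U^{(e)}}\subset E_n$ for an $n$ depending only on $e$ and $k$. Our coefficient system of level $n$ is
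$$\mathcal F_n(V)=\langle V_n\rangle .$$
For $n=1$ it is the system of [GK1].

The elements
$$Y=u(1)-1,\qquad Z=\bar u(p)-1$$
act on $\mathrm{gr}\,E$ with degree $-1$. For $j\geq3$, multiplication by $p$ induces a map $\varepsilon:\mathrm{gr}_jE\to\mathrm{gr}_{j-2}E$ (Lemma 2.1). We set $\varepsilon=0$ in degrees $j\le2$. In characteristic $p$ we have $\varepsilon=0$.

**Definition.** The *defect* $d(E)$ is the least $d\geq0$ such that every product of $d$ operators from $\{YZ,ZY,\varepsilon\}$ kills $(\mathrm{gr}_{2d}E)(1)$ and $(\mathrm{gr}_{2d}E)(-1)$. It is $\infty$ if there is no such $d$.

The condition for $d$ depends only on $E_{2d+1}$, and it implies the condition for $d+1$. We have $d(E)=0$ exactly when the characters $\pm1$ do not occur in $E^I$. In particular, **the defect is zero whenever the matrix $-1$ acts trivially.**

Theorems A and B hold both for $G$ and for $\mathrm{GL}_2(\mathbb Q_p)$.

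**Theorem A.** *Let $V$ be a representation and let $n\geq\max(1,2d(V))$. Then*
$$0\longrightarrow C_1(\mathcal F_n(V))\longrightarrow C_0(\mathcal F_n(V))\longrightarrow V$$
*is exact. It is therefore a resolution of $V$ if $V_n$ generates $V$.*

Let $\mathfrak R_n$ be the category of representations $V$ that are generated by $V_n$ and satisfy $2d(V)<n$. Let $\mathfrak C_n$ be the category of equivariant coefficient systems $\mathcal F$ such that:

1. for $z=x,x'$, the map $\mathcal F(\sigma)\to\mathcal F(z)$ is injective with image $\mathcal F(z)_n$;
2. this image generates $\mathcal F(z)$ under the stabilizer of $z$;
3. $2d(\mathcal F(\sigma))<n$.

**Theorem B.** *For every $n\geq1$, the functors $\mathcal F_n$ and $\mathrm H_0$ are quasi-inverse equivalences between $\mathfrak R_n$ and $\mathfrak C_n$. In particular $\mathrm H_0(\mathcal F)_n=\mathcal F(\sigma)$ for $\mathcal F\in\mathfrak C_n$.*

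**Corollary.** *For every $n\geq1$, the category of all representations $V$ of $\mathrm{PGL}_2(\mathbb Q_p)$ generated by $V_n$ is equivalent to the category of $\mathrm{PGL}_2(\mathbb Q_p)$-equivariant coefficient systems satisfying (1) and (2).*

No admissibility or finiteness is assumed in these statements. The next theorem shows that, for $p\geq5$, no finitely generated representation is left out.

**Theorem C.** *Let $p\geq5$ and let $\Lambda$ be Artinian local of residue characteristic $p$. Every finitely generated representation of $G$ has finite defect, and so lies in $\mathfrak R_n$ for all large $n$. The same holds for finitely generated representations of $\mathrm{GL}_2(\mathbb Q_p)$ with central character.*

Finally, congruence subgroups cannot be used in place of $\mathfrak m^n$, and the defect condition cannot be omitted.

**Theorem D.** *Let $\Lambda=\mathbb F_p$.*

*(i) For every $e\geq2$ there is an admissible representation $V$ of $G$, generated by $V^{U^{(e)}}$, such that $\mathrm H_0(\langle V^{U^{(e)}}\rangle)$ is not admissible. In particular this homology group is not $V$. For $p\geq7$ one can take $d(V)=0$.*

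*(ii) There is an admissible representation $V$ of $G$, generated by $V_2$, such that $\mathrm H_0(\mathcal F_2(V))$ is not admissible.*

The new content of Theorems A and B is the range $n\geq2$. At $n=1$, [GK1] needs no defect condition and allows $p=2$. We do not treat $p=2$, and we do not claim that $\mathfrak R_n$ is abelian for $n\geq2$.

### Method

If $\mathrm H_0(\mathcal F_j(V))\to \mathrm H_0(\mathcal F_{j+1}(V))$ is not injective, there is a nonzero finite sequence in $\mathrm{gr}_jV$ whose terms are linked by Hecke operators. We construct three operations that lower the degree of such sequences. In degree zero no such sequence exists, and we argue by induction.

Lemma 2.2(c) is a form of [GK1, Lemma 2.1]. For the use of the $\mathfrak m$-adic graded ring, compare [BHHMS]. The rules of §3 are related to the computations of the Hecke action on $\mathrm H^1(I,-)$ in [BP, P2, OS], but are proved here directly. The proofs of Theorems A and B use none of the results of these papers.

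We use one standard fact (cf. [GK2, Lemma 2.1]), proved by looking at an extremal vertex of the support of a $1$-chain:

$(*)$ If $\mathcal F$ has injective transition maps, then $\mathrm H_1(\mathcal F)=0$ and every value of $\mathcal F$ injects into $\mathrm H_0(\mathcal F)$.

The natural maps in Theorems A and B are $\Lambda$-linear. They are also $\mathrm{GL}_2(\mathbb Q_p)$-equivariant when that group acts, since the stabilizer of $\sigma$ normalizes $I$. So in §§2–5 we take $\Lambda=\mathbb Z_p$ and work with $G$.

## 2. Preliminaries

Put $h=h(1+p)$ and $H=h-1$. By smoothness, identities in the group ring of $I$ need only hold in $\mathbb Z_p[I/U]$ for every open normal subgroup $U$, and we read them in that sense.

**Lemma 2.1.** *Let $E$ be a representation of $J$.*

*(a) An element of $\mathrm{gr}_jE$ killed by all words of length $j$ in $Y,Z$ is zero. On $\mathrm{gr}\,E$, the operator $Y$ raises characters by $2$ and $Z$ lowers them by $2$.*

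*(b) We have $H\equiv YZ-ZY\pmod{\mathfrak m^3}$ and $p\mathfrak m\subset\mathfrak m^3$. Hence $H$ induces the operator $YZ-ZY$ of degree $-2$ on $\mathrm{gr}\,E$. Moreover $p\,\mathrm{gr}_jE=0$ for $j\geq1$, and $pE_j\subset E_{j-2}$ for $j\geq3$.*

*(c) The kernel of $\varepsilon$ is stable under $Y$ and $Z$. If $q\in\mathrm{gr}_jE$ and $\varepsilon q=Yq=0$, then $YHq=0$. If in addition $Hq=0$ and $Z^jq=0$, then $q=0$.*

*Proof.* We use the identity
$$u(a)\bar u(b)=\bar u\Big(\frac b{1+ab}\Big)\,h(1+ab)\,u\Big(\frac a{1+ab}\Big).\tag{1}$$
Together with the Iwahori factorization, it shows that $u(1)$ and $\bar u(p)$ generate $I$ topologically. So the words of length $j$ span $\mathfrak m^j/\mathfrak m^{j+1}$. The statement on characters follows by conjugating $u(1)$ and $\bar u(p)$ by $\Delta$. This proves (a).

Let $\gamma_i$ be the closed lower central series of $I$, so that $\gamma_i-1\subset\mathfrak m^i$. Commutators with $h$ show that $u(p\mathbb Z_p)$ and $\bar u(p^2\mathbb Z_p)$ lie in $\gamma_2$. Then (1) with $(a,b)=(1,p)$ gives $h\in\gamma_2$, so these two groups lie in $\gamma_3$. Now (1) gives
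$$u(1)\bar u(p)\equiv\bar u(p)\,h\,u(1)\pmod{\gamma_3},$$
and hence $YZ-ZY\equiv H\pmod{\mathfrak m^3}$. The element $u(p)-1\in\mathfrak m^3$ equals $pY\cdot(\text{unit})+Y^p$. Thus $pY\in\mathfrak m^3$, and likewise $pZ\in\mathfrak m^3$. This proves (b).

The operator $\varepsilon$ commutes with $Y$ and $Z$ in degrees $\geq4$ and vanishes in degrees $\le2$. So its kernel is stable. Next,
$$HY-YH=\big(u(2p+p^2)-1\big)u(1)h,\qquad u(2p+p^2)-1\in pY\mathbb Z_p[Y]+Y^3\mathbb Z_p[Y].$$
On $\ker\varepsilon$, the graded operator $HY-YH$ is therefore a scalar multiple of $Y^3$. Likewise $HZ-ZH$ is a scalar multiple of $Z^3$ there. The first relation gives $YHq=0$.

Suppose also that $Hq=0$. Induction on $c$, using the second relation and $YZ=ZY+H$, shows that $YZ^cq$ and $HZ^cq$ lie in the span of the $Z^iq$. So every word of length $j$ sends $q$ to a multiple of $Z^jq$. Now apply (a). ∎

Put
$$T=\sum_{t\in\mathbb F_p}u([t])s,\qquad T^*=T-\sum_{\delta\in\Delta}\delta .$$
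We have $\delta T=T\delta^{-1}$ for $\delta\in\Delta$. Also $s^2=h(-1)$ is central.

**Lemma 2.2.** *Let $B$ be a representation of $K$ generated by a $\Delta$-stable subgroup $M\subset B^I$. Then $K(1)$ acts trivially on $B$, we have $B^I=\ker Y$, and $T,T^*$ preserve $B^I$. Moreover:*

*(a) For $y\in B^I(-\rho)$,*
$$sT^*y=s^2y+\sum_{a\in\mathbb F_p^\times}[a]^\rho\,(u([a])-1)\,sy .$$

*(b) On $B^I$ we have $TT^*=T^*T=ps^2$.*

*(c) The map $y\mapsto sy$ induces a bijection $B^I\to B/YB$, and $B^I=M+TM$.*

*Proof.* The first assertions hold because $K(1)$ is normal in $K$ and $I/K(1)$ is generated by $u(1)$. Part (a) follows from
$$s\,u(t)\,s=u(-1/t)\,s\,h(-t)\,u(-1/t)\qquad(t\neq0).$$
Applying $\sum_tu([t])$ to (a) gives (b), since $T$ commutes with $\sum\delta$.

For (c), a direct limit argument reduces us to finite $M$, and hence to finite $B$. We have $B=M+\sum_tu([t])sM$. By (a), $s(M+T^*M)$ therefore surjects onto $B/YB$. On the other hand $M+T^*M=M+TM\subset B^I$, and $|B^I|=|\ker Y|=|B/YB|$. Both claims follow. ∎

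## 3. Relations at a vertex

In §§3–4, $V$ is a representation of $G$ and $E\subset V$ is a $J$-subrepresentation. Put
$$W_n=\mathbb Z_p[K]E_n,\qquad B_j=W_{j+1}/W_j .$$
Lemma 2.2 applies to $B_j$, with $M$ the image of $\mathrm{gr}_jE$. For elements of $\mathrm{gr}_jE$, a formula such as $a\sim Tb$ means that the corresponding equality holds between their images in $B_j$. In degree $0$, the relation $\sim$ is equality in $V$.

**Lemma 3.1.** *Let $i\geq1$ and $v_0,v_1\in E$. Suppose that*
$$Yv_0\in E_i,\qquad Zv_1\in E_i,\qquad v_0-Tv_1\in W_i .$$
*Let $y,z$ be the images of $Yv_0,Zv_1$ in $B=W_i/W_{i-1}$.*

*(a) We have $z=-s^2T^*y$.*

*(b) If moreover $v_0\in E_{i+2}(r)$ and $v_1\in E_{i+2}$, then in $B$*
$$Hv_0+THv_1=\begin{cases}0&r\neq-1,\\-2Ty&r=-1.\end{cases}$$

*Proof.* (a) Write $1+[t]=[t+1]+pc_t$. Summing over $t\in\mathbb F_p$ gives $\sum c_t=1$. Since $u(a)s=s\bar u(-a)$,
$$YTv_1=\sum_tu([t+1])\,s\,\big(\bar u(-pc_t)-1\big)v_1 .\tag{2}$$
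We have $(\bar u(-pc)-1)v_1\equiv-cZv_1$ modulo $E_{i-1}$. So (2) lies in $W_i$ and has image $-sz$ in $B/YB$.

Applying $Y$ to $v_0-Tv_1\in W_i$ now gives $y+sz\in YB$. By Lemma 2.2(a), $y\equiv s\cdot s^2T^*y$ modulo $YB$. Lemma 2.2(c) gives $z+s^2T^*y=0$.

(b) We have
$$hT=\sum_tu([t])\,s\,\bar u\big(-p(2+p)[t]\big)\,h^{-1}.$$
Also $Hv_1\in E_i$, and $h^{-1}v_1\equiv v_1-Hv_1$ modulo $E_{i-1}$. So $HTv_1$ lies in $W_i$, with image
$$-THv_1-(2+p)\sum_t[t]\,u([t])\,sz$$
in $B$. The element $h\in K(1)$ acts trivially on $B$. Applying $H$ to $v_0-Tv_1$ therefore gives
$$Hv_0+THv_1=-(2+p)\sum_t[t]\,u([t])\,sz\quad\text{in }B.\tag{3}$$

The vector $y$ has character $r+2$. It is killed by $p$, because $pY\in\mathfrak m^3$. Choose $0\le\rho\le p-2$ with $\rho\equiv-r-2\pmod{p-1}$. With the convention $0^0=1$, Lemma 2.2(a) becomes
$$sT^*y=s^2y+\sum_{a\in\mathbb F_p}a^\rho u(a)sy .$$
Since $\sum_tt=0$ and $\sum_aa^\rho=0$ in $\mathbb F_p$, we obtain
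$$\sum_tt\,u(t)\,sT^*y=\sum_c\Big(\sum_a(c-a)a^\rho\Big)u(c)sy=-\Big(\sum_aa^{\rho+1}\Big)Ty .$$
This vanishes unless $\rho=p-2$, that is, unless $r=-1$. In that case it equals $Ty$, and (a) gives $z=T^*y$. Substituting (a) into (3) proves (b). ∎

**Proposition 3.2.** *Let $j\geq1$, and let $a\in(\mathrm{gr}_jE)(r)$ and $b\in(\mathrm{gr}_jE)(-r)$ satisfy $a\sim Tb$. Then:*

* **(R1)** $Zb\sim-(-1)^r\,T^*Ya$.
* **(R2)** $\varepsilon a\sim T\varepsilon b$.
* **(R3)** *If $r\neq-1$ and $Ya=Zb=0$, then $Ha\sim-THb$.*

*Proof.* Choose lifts $v_0\in E_{j+1}(r)$ and $v_1\in E_{j+1}(-r)$, and put $w=v_0-Tv_1\in W_j$. Rule (R1) is Lemma 3.1(a) with $i=j$. Rule (R2) is trivial for $j\le2$, and follows from $pW_j\subset W_{j-2}$ for $j\geq3$.

For (R3) we may assume $j\geq2$. By hypothesis $Yv_0,Zv_1\in E_{j-1}$, so (2) shows that $Yw\in W_{j-1}$. Thus $w$ is $I$-invariant in $B_{j-1}$. By Lemma 2.2(c),
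$$w\in e_0-Te_1+W_{j-1}$$
for some $e_0,e_1\in E_j$. After projecting to eigenspaces, we may assume that $e_0$ and $e_1$ have characters $r$ and $-r$. Now apply Lemma 3.1(b) with $i=j-1$ to the new lifts $v_0-e_0$ and $v_1-e_1$. ∎

**Lemma 3.3.** *Let $j\geq1$, and let $a\in\mathrm{gr}_jE$ be a nonzero $\Delta$-eigenvector with*
$$Ya=0,\qquad\varepsilon a=0,\qquad T^*a\sim0.$$
*Then $j$ is even and $H^{j/2}a\neq0$.*

*Proof.* We have $ca\sim Ta$, where $c=p-1$ if $a$ has character $0$, and $c=0$ otherwise. So (R1) gives $Za\sim0$. Since $\bar u(p)\in K(1)$, we have $ZW_i\subset W_{i-1}$ for all $i$. Hence $Z^ja\sim0$, which means $Z^ja=0$.

By Lemma 2.1(c), it follows that $Ha\neq0$. In particular $j\geq2$, and if $j=2$ we are done.

Let $j\geq3$. Rule (R1), applied to $Za\sim T0$, gives $T^*YZa\sim0$. Here $YZa=Ha$. By Lemma 2.1(c), also $YHa=\varepsilon Ha=0$. So $Ha$ satisfies the hypotheses in degree $j-2$, and we conclude by induction. ∎

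The involution $\theta$ exchanges $K$ with $K'$ and $Y$ with $Z$. It negates characters, and it negates $H$ on $\mathrm{gr}\,E$. Twisting by $\theta$ gives a version at $x'$ of each result above. We write $T'=\theta(T)$, $T'^*=\theta(T^*)$ and $\sim'$ for the corresponding objects.

## 4. Proof of Theorem A

**Definition.** A *string* of degree $j$ and type $r$ is a finitely supported family $(a_i,b_i)_{i\in\mathbb Z}$, with $a_i\in(\mathrm{gr}_jE)(r)$ and $b_i\in(\mathrm{gr}_jE)(-r)$, such that
$$a_i\sim Tb_i,\qquad b_i\sim'T'a_{i+1}\qquad\text{for all }i.$$

In degree $0$ these relations are equalities. Finite support then shows that **every string of degree $0$ is zero.**

In degree $j\geq1$, all members of a string are killed by $p$. So Lemma 2.2(b) gives
$$T^*a_i\sim0,\qquad T'^*b_i\sim'0.\tag{4}$$

We define three operations on strings of degree $j\geq1$ and type $r$.

**The operation $\varepsilon$.** By (R2), $(\varepsilon a_i,\varepsilon b_i)$ is a string of degree $j-2$ and type $r$.

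**The operation $H$.** Suppose that $r\neq-1$ and that all $Ya_i$ and $Zb_i$ vanish. By (R3) at both vertices, $(Ha_i,-Hb_i)$ is a string of degree $j-2$ and type $r$.

**The operation $D$.** Put
$$\tilde a_i=Zb_{-i},\qquad\tilde b_i=-(-1)^r\,Ya_{-i}.$$
These elements are killed by $p$ and have characters $-r-2$ and $r+2$. By (R1) at both vertices,
$$\tilde a_i\sim T^*\tilde b_i,\qquad\tilde b_i\sim'T'^*\tilde a_{i+1}.\tag{5}$$

If $r+2\neq0$, then $T^*=T$ and $T'^*=T'$ on these elements. So $(\tilde a_i,\tilde b_i)$ is a string, which we call $D(a,b)$.

If $r+2=0$, then $T^*=T+1$ and $T'^*=T'+1$ on these elements. From (5) and Lemma 2.2(b) we get
$$T\tilde a_i\sim0,\quad T\tilde b_i\sim\tilde a_i-\tilde b_i,\quad T'\tilde b_i\sim'0,\quad T'\tilde a_{i+1}\sim'\tilde b_i-\tilde a_{i+1}.$$
So $(\tilde a_i-\tilde b_i,\ \tilde b_i-\tilde a_{i+1})$ is a string, and in this case we call it $D(a,b)$. If it vanishes, then all the $\tilde a_i$ and $\tilde b_i$ are equal, and hence zero by finite support.

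In both cases $D(a,b)$ has degree $j-1$ and type $-r-2$, and
$$D(a,b)=0\iff Ya_i=Zb_i=0\ \text{ for all }i.\tag{6}$$
Note that $-r-2=-1$ if and only if $r=-1$.

**Proposition 4.1.** *(i) Every string of type $r\neq-1$ is zero.*

*(ii) Let $c$ be a nonzero string of type $-1$ and degree $j$. Then some product of $\lfloor j/2\rfloor$ operators from $\{YZ,ZY,\varepsilon\}$ is nonzero on a member of $c$ if $j$ is even, and on a member of $Dc$ if $j$ is odd.*

*Proof.* (i) We use induction on the degree, the case of degree $0$ being known. Let $c=(a_i,b_i)$ have degree $j\geq1$. By induction, $Dc=0$ and $\varepsilon c=0$. By (6) the operation $H$ applies, and by induction $Ha_i=Hb_i=0$ for all $i$. In view of (4), Lemma 3.3 gives $a_i=0$, and its version at $x'$ gives $b_i=0$.

(ii) Choose $k$ maximal with $D^kc\neq0$. Then choose $l$ maximal with $c'=\varepsilon^lD^kc\neq0$. The degree $j'=j-k-2l$ of $c'$ is positive, and $\varepsilon c'=0$.

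We also have $Dc'=0$. Indeed, $D\varepsilon=\varepsilon D$ on strings of degree $\geq4$, and $D\varepsilon=0$ on strings of degree $3$ because the result has degree $0$.

By (4), (6) and Lemma 3.3, the degree $j'$ is even and $H^{j'/2}$ is nonzero on some member of $c'$. In particular $k\equiv j\pmod2$. On strings of type $-1$, the operation $D^2$ applies $ZY$ to each $a_i$ and $YZ$ to each $b_i$. Expanding $H=YZ-ZY$ in $H^{j'/2}\varepsilon^lD^k$ gives the assertion. ∎

**Proposition 4.2.** *Let $j\geq1$. Suppose that $\mathrm{gr}_jE=\mathrm{gr}_jE^\circ$ for a $J$-subrepresentation $E^\circ\subset E$ with $2d(E^\circ)\le j$. Then*
$$\mathrm H_0(\langle E_j\rangle)\longrightarrow \mathrm H_0(\langle E_{j+1}\rangle)$$
*is injective.*

*Proof.* The subgroup $\mathrm{gr}\,E^\circ\subset\mathrm{gr}\,E$ is stable under $Y$, $Z$ and $\varepsilon$. By Proposition 4.1 and the definition of the defect, every string of degree $j$ is therefore zero.

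Let $\mathcal Q=\langle E_{j+1}\rangle/\langle E_j\rangle$, so that $\mathcal Q(\sigma)=\mathrm{gr}_jE$ and $\mathcal Q(x)=B_j$. It suffices to show that $\mathrm H_1(\mathcal Q)=0$.

Suppose that $\xi$ is a nonzero $1$-cycle. Orient every edge towards its vertex in $Gx$. After translating by an element of $G$, we may assume that $\xi$ is supported on edges other than $\sigma$ that lie on the $x$-side of $\sigma$. This set of edges is stable under the pro-$p$ group $N_0=u(\mathbb Z_p)$. The module $\mathbb Z_p[N_0]\xi$ is a nonzero finite $p$-group, so it contains a nonzero $N_0$-invariant element. We may thus assume that $\xi$ is $N_0$-invariant.

Put $s'=\theta(s)$, and let $w_k=ss's\cdots$ have $k$ factors. The edges $w_k\sigma$ with $k\geq1$ represent the $N_0$-orbits of the edges under consideration. Moreover
$$w_k^{-1}u(p^k\mathbb Z_p)w_k=\begin{cases}u(\mathbb Z_p)&k\text{ even},\\ \bar u(p\mathbb Z_p)&k\text{ odd}.\end{cases}$$
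For $k\geq1$ let $q_k\in\mathrm{gr}_jE$ be the value of $w_k^{-1}\xi$ at $\sigma$, and put $q_k=0$ for $k\le0$. Not all $q_k$ vanish.

For even $k\geq0$, the cycle $w_k^{-1}\xi$ is invariant under $u(\mathbb Z_p)$. The edges at $x$ are $\sigma$ and the $u([t])s\sigma$. So the cycle condition at $x$ reads
$$q_k+Tq_{k+1}\sim0.$$
For odd $k\geq 1$, the cycle condition at $x'$ reads $q_k+T'q_{k+1}\sim'0$. For $k<0$ these relations hold trivially.

Thus $a_i=q_{2i}$ and $b_i=-q_{2i+1}$ satisfy the string relations. Projecting to the characters $r$ and $-r$, for a suitable $r$, gives a nonzero string of degree $j$. This is a contradiction. ∎

*Proof of Theorem A.* Exactness on the left follows from $(*)$. Apply Proposition 4.2 with $E=E^\circ=V$ for all $j\geq n$. It shows that $\mathrm H_0(\mathcal F_n(V))$ injects into
$$\varinjlim_j\mathrm H_0(\langle V_j\rangle)=\mathrm H_0(\langle V\rangle).$$
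The system $\langle V\rangle$ is constant and the tree is connected, so this group is $V$. ∎

## 5. Proof of Theorem B

If $V\in\mathfrak R_n$, then clearly $\mathcal F_n(V)\in\mathfrak C_n$. By Theorem A, the natural map $\mathrm H_0(\mathcal F_n(V))\to V$ is an isomorphism.

Conversely, let $\mathcal F\in\mathfrak C_n$, and put $V=\mathrm H_0(\mathcal F)$ and $A=\mathcal F(\sigma)$. By $(*)$ and condition (2), we may regard $A$ as a subgroup of $V$ that generates $V$, and $\mathcal F=\langle A\rangle$. It suffices to prove that $V_n=A$. Indeed, this gives $\mathcal F=\mathcal F_n(V)$. It also gives $2d(V)<n$, since that inequality depends only on $V_n$.

By Zorn's lemma, there is a $J$-subrepresentation $E\subset V$ that is maximal with the two properties
$$E_n=A,\qquad \mathrm H_0(\mathcal F)\to \mathrm H_0(\langle E\rangle)\ \text{ is surjective}.$$
The first property gives $2d(E)<n$.

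Suppose that $E$ is not $K$-stable. Then there is a $J$-subrepresentation $E'$ with
$$E\subset E'\subset\mathbb Z_p[K]E,\qquad|E'/E|=p.$$
The system $\langle E'\rangle/\langle E\rangle$ vanishes at the vertices in $Gx$. At the other vertices it is generated by its edge values. Its $\mathrm H_0$ is therefore zero, and
$$\mathrm H_0(\mathcal F)\to \mathrm H_0(\langle E'\rangle)\quad\text{is surjective.}\tag{7}$$

By maximality of $E$, we have $E'_n\neq A$. Hence $E'=E+E'_n$, and so $\mathrm{gr}_jE'=\mathrm{gr}_jE$ for all $j\geq n$. Apply Proposition 4.2 to the pair $E\subset E'$ for all $j\geq n$. It shows that $\mathrm H_0(\langle E'_n\rangle)$ injects into $\mathrm H_0(\langle E'\rangle)$. By (7), the map $\mathrm H_0(\mathcal F)\to \mathrm H_0(\langle E'_n\rangle)$ is then surjective, so
$$\mathrm H_0(\langle E'_n\rangle/\mathcal F)=0 .$$

By condition (1), $E'_n\cap\mathcal F(z)=A$ for $z=x,x'$. So this quotient system has injective transition maps. Now $(*)$ gives $E'_n=A$, a contradiction.

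Thus $E$ is $K$-stable. By symmetry it is $K'$-stable, and so it is $G$-stable. Since it contains $A$, it equals $V$. Hence $V_n=A$. ∎

The Corollary follows because the defect is zero when $-1$ acts trivially.

## 6. Proof of Theorem C

Let $p\geq5$. Call a representation $L$ of $I$ *thin* if there are constants $0\le\alpha<\frac12$ and $C\geq0$ with the following property: for every $N\geq 0$, every product of at least $\alpha N+C$ factors from $\{YZ,ZY\}\subset\mathbb Z_p[I]$ kills $L_N$.

**Step 1: a thin representation $V$ with $p^kV=0$ has finite defect.** Consider a product of $d$ operators from $\{YZ,ZY,\varepsilon\}$ on $\mathrm{gr}_{2d}V$. It vanishes if at least $k$ factors are $\varepsilon$. Otherwise more than $d-k$ factors lie in $\{YZ,ZY\}$. For large $d$ this number exceeds $\alpha(2d+1)+C$, so the product again vanishes.

**Step 2: thinness passes to subobjects and extensions.** The first claim is clear. Let $L'$ and $L/L'$ be thin, with common constants $\alpha,C$. Any product of $\lceil\alpha N+C\rceil$ factors sends $L_N$ into $L'_{N'}$ for some $0\le N'\le(1-2\alpha)N$. A further $\lceil\alpha N'+C\rceil$ factors give zero. So $L$ is thin, with constant $2\alpha(1-\alpha)<\frac12$.

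**Step 3: uniserial representations.** Let $\tilde J$ be the Iwahori subgroup of $\mathrm{GL}_2(\mathbb Z_p)$. Let $L$ be a representation of $\tilde J$ over a field of characteristic $p$, with $\dim\ker Y\le1$. We show that $L$ is thin.

The only proper $Y$-stable subspaces of $L$ are among the $\ker Y^N$. Hence $L_N=\ker Y^N$, each $\mathrm{gr}_jL$ has dimension at most one, and $Y:\mathrm{gr}_jL\to\mathrm{gr}_{j-1}L$ is injective for $j\geq1$.

Conjugation by $\mathrm{diag}([a],1)$ multiplies the graded operator $Y$ by $a$ and the graded operator $Z$ by $a^{-1}$. Since $p\geq5$, some $a$ satisfies $a\neq a^{-1}$. So $Z$ vanishes on $\mathrm{gr}\,L$, that is, $ZL_N\subset L_{N-2}$. Thus $L$ is thin with $\alpha=\frac13$.

The same argument applies if $\dim\ker Z\le1$. Both hypotheses pass to subquotients. By Step 2, every subquotient of a finite direct sum of representations of these two kinds is thin.

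**Step 4: irreducible representations.** Work over an algebraically closed field of characteristic $p$. By Barthel–Livné [BL] and Breuil [Br], an irreducible representation of $\mathrm{GL}_2(\mathbb Q_p)$ with central character is either a subquotient of a principal series or supersingular.

The restriction of a principal series to $\tilde J$ is the direct sum of the two spaces of functions supported on the two Bruhat–Iwahori cells. These are the spaces of smooth functions on $u(\mathbb Z_p)$ and on $\bar u(p\mathbb Z_p)$. So Step 3 applies.

A supersingular representation is, up to twist, defined over $\overline{\mathbb F}_p$. By Paškūnas [P2, Theorem 1.2, Proposition 4.7, Lemma 4.10], its restriction to $\tilde J$ is a quotient of a direct sum of four representations. Two of them have one-dimensional $u(\mathbb Z_p)$-invariants, and the other two are their $\theta$-twists. So Step 3 applies again.

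**Step 5: compact inductions.** Let $P$ be the compact induction to $\mathrm{GL}_2(\mathbb Q_p)$ of an irreducible representation of $\mathbb Q_p^\times\mathrm{GL}_2(\mathbb Z_p)$ with central character, over an algebraically closed field $k$ of characteristic $p$. We use the following results of [BL, Br]; see [DEG, §2.1] for arbitrary $k$.

* $P$ is free over its endomorphism ring, which is a polynomial ring $k[t]$.
* Each $P/(t-\lambda)P$ has finite length.
* Every nonzero subrepresentation of $P$ contains $f(t)P$ for some $f\neq0$.

So every proper quotient of $P$ has finite length, and is thin by Steps 2 and 4. The representation $P$ itself embeds in $P\otimes_{k[t]}\overline{k(t)}$, which has finite length over $\overline{k(t)}$. So $P$ is thin as well.

A finitely generated $k$-representation of $\mathrm{GL}_2(\mathbb Q_p)$ with central character has a finite filtration by quotients of such representations $P$. It is therefore thin.

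**Step 6: conclusion.** Let $V$ be finitely generated over $\Lambda[G]$. By Step 1 it suffices to show that $V$ is thin. Filter $V$ by the powers of the maximal ideal of $\Lambda$, extend scalars, and decompose under the action of $-1$. By Step 2, we may then assume that $\Lambda$ is an algebraically closed field and that $-1$ acts by a scalar.

Extend $V$ by a central character to the open subgroup $\mathbb Q_p^\times G$, which has finite index in $\mathrm{GL}_2(\mathbb Q_p)$, and induce. The result is finitely generated, has a central character, and contains $V$. So $V$ is thin.

Finally, a finitely generated representation of $\mathrm{GL}_2(\mathbb Q_p)$ with central character is finitely generated over $G$. This gives the last assertion. ∎

## 7. Proof of Theorem D

Let $\Lambda=\mathbb F_p$, with $p$ any odd prime. Call a representation *odd* if the matrix $-1$ acts by $-1$. For a finite-dimensional equivariant coefficient system put
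$$\chi(\mathcal F)=\dim\mathcal F(x)+\dim\mathcal F(x')-(p+1)\dim\mathcal F(\sigma).$$

### An obstruction

By [GK1, Lemma 2.2], the representations of $\mathrm{SL}_2(\mathbb F_p)$ generated by their $I$-invariants are closed under subobjects, and taking $I$-invariants is exact on them. The odd irreducible representations are the $\mathrm{Sym}^\rho\mathbb F_p^2$ with $\rho$ odd and $1\le\rho\le p-2$. Such a representation has dimension $\rho+1$, and its invariant line has character $\rho$.

Let $\mathcal Q$ be an odd finite-dimensional system whose values at $x$ and $x'$ are generated by their $I$-invariants. Counting composition factors at both vertices gives
$$\begin{aligned}\chi(\mathcal Q)={}&\sum_\rho(\rho+1)\big(\dim\mathcal Q(x)^I(\rho)-\dim\mathcal Q(\sigma)(\rho)\big)\\&+\sum_\rho(p-\rho)\big(\dim\mathcal Q(x')^I(\rho)-\dim\mathcal Q(\sigma)(\rho)\big).\end{aligned}\tag{8}$$
In particular $\chi(\mathcal F_1(V))=0$ for every odd admissible $V$.

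**Lemma 7.1.** *Let $\mathcal F$ be odd and finite-dimensional, with injective transition maps. If $\mathrm H_0(\mathcal F)$ is admissible, then $\chi(\mathcal F)=0$.*

*Proof.* Choose a torsion-free discrete cocompact subgroup $\Gamma\subset G$. One can take a small congruence subgroup of the norm one units of a $\mathbb Z[1/p]$-order in a definite quaternion algebra split at $p$. The group $\Gamma$ acts freely on the tree. Say it has $c$ orbits of vertices of each type, and hence $c(p+1)$ orbits of edges.

By $(*)$, the chain complex of $\mathcal F$ is a finite free $\mathbb F_p[\Gamma]$-resolution of $V=\mathrm H_0(\mathcal F)$. Therefore
$$\dim \mathrm H_0(\Gamma,V)-\dim \mathrm H_1(\Gamma,V)=c\,\chi(\mathcal F).\tag{9}$$
Since $\Gamma$ is free, the left side is additive in short exact sequences.

As $V$ is finitely generated, the subrepresentations generated by the $V_j$ form a finite filtration of $V$. Each graded piece $L$ is odd and generated by $L^I$. It is also admissible, because $\mathbb F_p[[I]]$ is noetherian. By [GK1, Theorem 1.1], $L=\mathrm H_0(\mathcal F_1(L))$. By (8) and (9), each piece contributes zero to the left side of (9). ∎

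### A family of representations

We use Paškūnas's method of gluing injective envelopes [P1]. Fix an odd $r$ with $1\le r\le p-2$. Let $\Omega$ be the injective envelope of $\mathrm{Sym}^r\mathbb F_p^2$ among smooth $\mathbb F_p[K]$-modules.

The space $\Omega^{K(1)}$ is the corresponding injective envelope for $\mathrm{SL}_2(\mathbb F_p)$. It has dimension $2p$, and it contains the principal series with socle $\mathrm{Sym}^r\mathbb F_p^2$. Hence $\Omega^I$ is two-dimensional, with characters $r$ and $-r$.

The restriction of $\Omega$ to $J$ is injective, so it is determined by these characters. It is therefore isomorphic to its $\theta$-twist. Since $G=K*_JK'$, the action extends to $G$. The resulting representation $\Omega$ is odd and admissible, and it is injective over both $K$ and $K'$.

### Proof of (i)

Let $e\geq2$ and $U=U^{(e)}$. Let $V\subset\Omega$ be generated by $\Omega^U$, and put $\mathcal F=\langle V^U\rangle=\langle\Omega^U\rangle$. By Lemma 7.1 it suffices to show that $\chi(\mathcal F)>0$.

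Let $A=K(e-1)/K(e)\cong\mathfrak{sl}_2(\mathbb F_p)$ and $R=\mathbb F_p[A]$. The module $\Omega^{K(e)}$ is free over $R$, of some rank $\nu>0$. The $K$-conjugates of $U/K(e)$ are the $p+1$ nilpotent lines in $A$. Choose generators $n_0,\dots,n_p$ of these lines, with $n_0,n_1,n_2$ independent. Then
$$\dim\mathcal F(\sigma)=\nu p^2,\qquad\dim\mathcal F(x)=\nu\dim\sum_{m=0}^pR^{n_m}.$$

The operator $\prod_{i<m}(n_i-1)$ kills $\sum_{i<m}R^{n_i}$. On $R^{n_m}\cong\mathbb F_p[A/\langle n_m\rangle]$, each of its factors has a kernel of dimension $p$. So its rank there is at least $p^2-mp$. For $m=2$ the rank is $(p-1)^2=p^2-2p+1$. Therefore
$$\dim\sum_mR^{n_m}\ \geq\ 1+\sum_{m=0}^p(p^2-mp)\ =\ 1+\frac{(p+1)p^2}2 .$$
Thus $\dim\mathcal F(x)>\frac{p+1}2\dim\mathcal F(\sigma)$. The same holds at $x'$, so $\chi(\mathcal F)>0$.

If $p\geq7$, take $r=3$. Then $V^I$ has characters $\pm3\neq\pm1$, so $d(V)=0$. ∎

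### Proof of (ii)

Take $r=p-2$, and let $V\subset\Omega$ be generated by $\Omega_2$. Put $\mathcal Q=\mathcal F_2(\Omega)/\mathcal F_1(\Omega)$. Since $\chi(\mathcal F_1(\Omega))=0$, we have $\chi(\mathcal F_2(V))=\chi(\mathcal Q)$. By Lemma 7.1 it suffices to show that this number is positive.

We use §3 with $E=\Omega$, so that $\mathcal Q(\sigma)=\mathrm{gr}_1\Omega$ and $\mathcal Q(x)=B_1$. Since $\Omega$ is injective over $I$, the operators $Y$ and $Z$ give an isomorphism
$$(\mathrm{gr}_1\Omega)(\rho)\cong\Omega^I(\rho+2)\oplus\Omega^I(\rho-2).$$
Let $N(\rho)$ be the kernel of $Y$ on the left side, and consider
$$\varphi_\rho:N(\rho)\oplus N(-\rho)\longrightarrow B_1^I(\rho),\qquad(a,b)\longmapsto a-Tb .$$

This map is injective. Indeed, if $a\sim Tb$, then $T^*a\sim0$, and Lemma 3.3 gives $a=0$. Then (R1) gives $Zb=0$, so $b=0$.

The characters of $\Omega^I$ are symmetric under negation. Hence the source of $\varphi_\rho$ has the same dimension as $\mathcal Q(\sigma)(\rho)$. So every term of the first sum in (8) is nonnegative. By symmetry, so is every term of the second sum.

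It remains to show that $\varphi_{-1}$ is not surjective. The principal series with socle $\mathrm{Sym}^{p-2}\mathbb F_p^2$ is generated by a vector $y\in\Omega^I(1)$ with $Ty\neq0$. Choose $a_0\in(\mathrm{gr}_1\Omega)(-1)$ with $Ya_0=y$.

Suppose that the image of $a_0$ in $B_1$ lies in the image of $\varphi_{-1}$. Then there are $v_0\in\Omega_2(-1)$ and $v_1\in\Omega_2$ with $Yv_0=y$ and $v_0-Tv_1\in W_1$. The operator $H$ kills $\Omega_2$. So Lemma 3.1(b) with $i=1$ gives $2Ty=0$, a contradiction. Hence $\chi(\mathcal Q)>0$. ∎

## References

[BL] L. Barthel, R. Livné, *Irreducible modular representations of $\mathrm{GL}_2$ of a local field*, Duke Math. J. 75 (1994).

[Br] C. Breuil, *Sur quelques représentations modulaires et $p$-adiques de $\mathrm{GL}_2(\mathbb Q_p)$, I*, Compositio Math. 138 (2003).

[BHHMS] C. Breuil, F. Herzig, Y. Hu, S. Morra, B. Schraen, *Gelfand–Kirillov dimension and mod $p$ cohomology for $\mathrm{GL}_2$*, arXiv:2009.03127.

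[BP] C. Breuil, V. Paškūnas, *Towards a modulo $p$ Langlands correspondence for $\mathrm{GL}_2$*, Mem. Amer. Math. Soc. 216 (2012).

[Co] P. Colmez, *Représentations de $\mathrm{GL}_2(\mathbb Q_p)$ et $(\varphi,\Gamma)$-modules*, Astérisque 330 (2010).

[DEG] A. Dotto, M. Emerton, T. Gee, *Localization of smooth $p$-power torsion representations of $\mathrm{GL}_2(\mathbb Q_p)$*, arXiv:2207.04671.

[GK1] E. Grosse-Klönne, *$p$-torsion coefficient systems for $\mathrm{SL}_2(\mathbb Q_p)$ and $\mathrm{GL}_2(\mathbb Q_p)$*, arXiv:1408.3367.

[GK2] E. Grosse-Klönne, *Locally algebraic automorphisms of the $\mathrm{PGL}_2(F)$-tree and $\mathfrak o$-torsion representations*, arXiv:1507.05853.

[Hu] Y. Hu, *Diagrammes canoniques et représentations modulo $p$ de $\mathrm{GL}_2(F)$*, arXiv:0904.3991.

[Kh] J. Kohlhaase, *Coefficient systems on the Bruhat–Tits building and pro-$p$ Iwahori–Hecke modules*, arXiv:1802.10502.

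[Ko] K. Kozioł, *Pro-$p$-Iwahori invariants for $\mathrm{SL}_2$ and $L$-packets of Hecke modules*, arXiv:1308.6239.

[O1] R. Ollivier, *Le foncteur des invariants sous l'action du pro-$p$-Iwahori de $\mathrm{GL}_2(F)$*, J. Reine Angew. Math. 635 (2009).

[O2] R. Ollivier, *Resolutions for principal series representations of $p$-adic $\mathrm{GL}_n$*, Münster J. Math. 7 (2014).

[OS] R. Ollivier, P. Schneider, *On the pro-$p$ Iwahori Hecke Ext-algebra of $\mathrm{SL}_2(\mathbb Q_p)$*, arXiv:2104.13422.

[P1] V. Paškūnas, *Coefficient systems and supersingular representations of $\mathrm{GL}_2(F)$*, Mém. Soc. Math. Fr. 99 (2004).

[P2] V. Paškūnas, *Extensions for supersingular representations of $\mathrm{GL}_2(\mathbb Q_p)$*, Astérisque 331 (2010); numbering as in arXiv:0710.1053.

[SS] P. Schneider, U. Stuhler, *Representation theory and sheaves on the Bruhat–Tits building*, Publ. Math. IHÉS 85 (1997).
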